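\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the cascade of phase shifts]{A short proof of
the cascade of phase shifts for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Carles proved that a semi-classical nonlinear Schr\"odinger wave
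focusing at a point, in a super-critical r\'egime, acquires infinitely
many phase shifts before the focusing time. We give a short proof of
this theorem under the original assumptions, with an explicit error
bound. The limiting phase is obtained as a Cauchy limit of phases
attached to the Schr\"odinger solutions themselves. One $L^2$
inequality, used twice, provides all the uniform estimates. We need no
existence theory for quasi-linear hyperbolic systems, no compactness
argument and no Borel summation.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the behavior as $\e\to0$ of the solution to
\begin{equation}\label{eq:nls}
  i\e\p_t u^\e+\frac{\e^2}{2}\Delta u^\e=f\left(\e^k|u^\e|^2\right)u^\e
  \quad;\quad u^\e_{\mid t=0}=a_0(x)e^{-i\frac{|x|^2}{2\e}},
\end{equation}
where $t\ge0$, $x\in\R^n$ and $0<\e\le1$. Without the nonlinearity, the
quadratic phase sends all the rays through the origin at $t=1$.
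Following the heuristics of J.~Hunter and J.~Keller \cite{HK},
R.~Carles \cite{Ca00} identified two thresholds for nonlinear effects.
For a cubic nonlinearity, they are $k=1$ away from the focus and $k=n$
at the focus. The range $n>k>1$ is the subject of \cite{Ca07}; see
\cite{CaBook} for the general context. Our purpose is to prove the main
result of \cite{Ca07} in a simpler way, with the same hypotheses.

\begin{hyp}\label{hyp}
We have $n\ge2$ and $a_0\in\mathcal S(\R^n)$. The function $f$ is
real-valued and smooth on $[0,+\infty[$, with $f(0)=0$ and $f'>0$ on
$[0,+\infty[$.
\end{hyp}

\begin{rema}
The growth of $f$ is not restricted. We denote by $u^\e$ the maximal
solution with values in $H^\infty=\bigcap_sH^s(\R^n)$. A lower bound for
its lifespan is part of what has to be proved.
\end{rema}

\begin{defin}
For increasing exponents $k_j$ and functions $\phi_j\in H^\infty$, we
write $\phi\sim\sum_{j\ge1}\tau^{k_j}\phi_j$ when
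$\|\phi(\tau)-\sum_{j\le J}\tau^{k_j}\phi_j\|_{H^s}=o(\tau^{k_J})$ as
$\tau\to0$, for all $J$ and $s$.
\end{defin}

\begin{theo}\label{theo:main}
Suppose that Assumptions~\ref{hyp} hold and that $n>k>1$. Set $\g=k/n$.
One can find $T,C>0$, a real-valued $\phi\in C([0,T];H^\infty)$ and
functions $\phi_j\in H^\infty$, all independent of $\e$, with the
following properties.

\noindent$1.$ $\phi\sim\sum_{j\ge1}\tau^{jn-1}\phi_j$.

\noindent$2.$ If $\e^\g<T$, then $u^\e$ exists on $[0,1-\e^\g/T]$, and on
this interval
\begin{equation}\label{eq:rate}
  \|u^\e(t)-v^\e(t)\|_{L^2}\le
  C\left(\e^{k-1}+\frac{\e}{1-t}+\frac{\e^k}{(1-t)^n}\right),
\end{equation}
where
\begin{equation*}
  v^\e(t,x)=\frac{e^{i\frac{|x|^2}{2\e(t-1)}}}{(1-t)^{n/2}}\,
  a_0\left(\frac{x}{1-t}\right)
  \exp\left(i\e^{\g-1}\phi\left(\frac{\e^\g}{1-t},\frac{x}{1-t}\right)
  \right).
\end{equation*}
In particular, for $\Lambda\ge1/T$,
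\begin{equation*}
  \limsup_{\e\to0}\ \sup_{0\le t\le1-\Lambda\e^\g}
  \|u^\e(t)-v^\e(t)\|_{L^2}\le C\Lambda^{-n}
  \mathop{\longrightarrow}\limits_{\Lambda\to+\infty}0 .
\end{equation*}
\end{theo}

This is \cite[Theorem~1.7]{Ca07}, supplemented with the bound
\eqref{eq:rate}. The $j$-th term in the expansion of $\phi$ contributes
a phase of size $\e^{jk-1}(1-t)^{1-jn}$. It becomes visible when $1-t$
is of order $\e^{(jk-1)/(jn-1)}$, whence the cascade.

The proof in \cite{Ca07} is the only one we know. It applies a conformal
transform, and then the phase/amplitude decomposition of E.~Grenier
\cite{Grenier}. The same scheme is used in \cite{CaARMA}, and by
S.~Masaki \cite{Masaki} for the Hartree equation. In \cite{Ca07}, one
first solves Grenier's quasi-linear system, with uniform bounds. One
passes to the limit by compactness and by the well-posedness of an Euler
system, whose symmetrizer is singular at the initial time if $n\ge3$.
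The limit is then expanded by means of formal series, Borel's lemma and
a stability estimate. This expansion and a further $H^s$ estimate give
the rate of convergence.

We keep the transform of Carles, as well as Grenier's decomposition and
the cancellation behind his energy estimate. The other steps are removed
or shortened, thanks to three observations.
\begin{itemize}
\item No hyperbolic system has to be solved. For fixed $\e$, the phase
is the action along the rays of the potential created by the
Schr\"odinger solution. These phases form a Cauchy family, whose limit
defines $\phi$. The Cauchy estimate is also the error estimate, and it
is needed in $L^2$ only.
\item After rescaling the velocity, the degeneracy in time reduces to a
friction term, which has a good sign and is discarded. A single linear
inequality (Lemma~\ref{lem:energy}) then yields the uniform bounds and
the Cauchy estimate.
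\item The cascade requires no stability argument. Each substitution of
the limit into its own integral equations gains a factor $\tau^n$.
\end{itemize}
Related ideas appear elsewhere. T.~Alazard and R.~Carles \cite{AC} also
start from the local Schr\"odinger solution and filter out a phase,
which in their case comes from an Euler system solved beforehand.
Constructing a solution at a singular time as a Cauchy limit of
solutions issued from regular times is a known method for Fuchsian
systems \cite{BL,ABIL}.

Section~\ref{sec:local} lists the classical facts that we use, none of
which involves uniformity in $\e$. The theorem is proved in
Section~\ref{sec:proof}. Section~\ref{sec:initial} contains two comments
on the role of the initial time.

\section{Classical local results}
\label{sec:local}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and
$\|U\|_s=\sum_{|\alpha|\le s}\|\p^\alpha U\|$ for $s\in\N$. We identify
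$\C$ with $\R^2$. Moser's inequalities \cite[Proposition~2.1]{Majda}
state that for $s\ge1$, $|\alpha|\le s$, and $\Phi$ smooth with
$\Phi(0)=0$,
\begin{align}
  \|\p^\alpha(FG)-F\p^\alpha G\|&\le
  C_s\left(\|\nabla F\|_{L^\infty}\|G\|_{s-1}
  +\|F\|_s\|G\|_{L^\infty}\right),\label{eq:comm}\\
  \|\Phi(U)\|_s&\le C\left(s,\Phi,\|U\|_{L^\infty}\right)\|U\|_s .
  \label{eq:comp}
\end{align}
The last constant is uniform if $\Phi$ depends smoothly on a parameter
in a compact set.

\subsection{The Schr\"odinger equation}
\label{sec:nls}
Let $c\in\R$, and let $G$ be smooth with $G(\tau,0)=0$. The equation
$i\p_\tau\psi+c\Delta\psi=G(\tau,\psi)$, with
$\psi(\tau_0)\in H^\infty$, has a maximal solution
$\psi\in C^1([\tau_0,\tau^*[;H^\infty)$. If $\tau^*$ is finite, then
$\psi$ is unbounded on $[\tau_0,\tau^*[\times\R^n$. Uniqueness holds
among bounded functions which are continuous in time with values in
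$L^2$. These facts follow from Duhamel's formula, \eqref{eq:comp} and
Gronwall's lemma; see e.g. \cite[\S4.10]{Caz}.

\subsection{The eikonal equation}
\label{sec:eik}
Let $V\in C([\tau_0,\tau^*[;H^\infty)$ be a given real potential. Then
\begin{equation}\label{eq:eik}
  \p_\tau\phi+\tfrac12|\nabla\phi|^2+V=0\quad;\quad\phi(\tau_0)=0
\end{equation}
has a real solution $\phi\in C^1([\tau_0,\tau_*[;H^\infty)$, with
$\tau_0<\tau_*\le\tau^*$, and $\Delta\phi$ is unbounded if
$\tau_*<\tau^*$.

This is the method of characteristics \cite[\S3.2]{Evans}, which we
recall. Solve $\ddot X=-\nabla V(\tau,X)$ with $(X,\dot X)=(y,0)$ at
$\tau_0$. The function $X-y$ and its $y$-derivatives are bounded,
locally uniformly in $\tau<\tau^*$. Let $\tau_*$ be the first zero of
the continuous function $\inf_y\det\nabla_yX$, or $\tau^*$ if there is
none. Before $\tau_*$, the map $X(\tau,\cdot)$ is a proper local
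diffeomorphism of $\R^n$, hence a global one, and composition with it or
with its inverse preserves $H^\infty$. The solution is the action
\begin{equation*}
  \phi(\tau,X(\tau,y))=\int_{\tau_0}^\tau
  \left(\tfrac12|\dot X|^2-V(\sigma,X)\right)d\sigma ,
\end{equation*}
and $\dot X=\nabla\phi(\tau,X)$. The claim about $\Delta\phi$ follows
from Liouville's formula,
$\det\nabla_yX=\exp\int_{\tau_0}^\tau\Delta\phi(\sigma,X)\,d\sigma$.

\section{Proof of the theorem}
\label{sec:proof}

\subsection{Conformal variables}
As in \cite{Ca07}, set $h=\e^{1-\g}$, $\tau_0=\e^\g$, and
\begin{equation}\label{eq:conf}
  u^\e(t,x)=\frac{e^{i\frac{|x|^2}{2\e(t-1)}}}{(1-t)^{n/2}}\,
  \psi^\e(\tau,y),\qquad
  \tau=\frac{\e^\g}{1-t},\quad y=\frac{x}{1-t}.
\end{equation}
This transform preserves the $L^2$ norm. It turns
$i\e\p_t+\frac{\e^2}{2}\Delta_x$ into
$\tau^2(ih\p_\tau+\frac{h^2}{2}\Delta_y)$, and $\e^k|u^\e|^2$ into
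$\tau^n|\psi^\e|^2$. So \eqref{eq:nls} becomes
\begin{equation}\label{eq:psi}
  ih\p_\tau\psi^\e+\frac{h^2}{2}\Delta\psi^\e
  =\tau^{-2}f\left(\tau^n|\psi^\e|^2\right)\psi^\e
  \quad;\quad\psi^\e(\tau_0)=a_0 .
\end{equation}
Since $n>k>1$, both $h$ and $\tau_0$ decrease to zero with $\e$, and
\begin{equation}\label{eq:k}
  \tau_0^{n-1}=\e^{k-1}h\le h\le1 .
\end{equation}

\begin{prop}\label{prop:reduced}
There are $T\in\,]0,1]$, $C>0$ and $(a,\phi)\in C([0,T];H^\infty)$, with
$\phi$ real-valued, such that
\begin{equation}\label{eq:limit}
\begin{aligned}
  \p_\tau\phi+\tfrac12|\nabla\phi|^2+\tau^{-2}f(\tau^n|a|^2)&=0
  \quad;\quad\phi(0)=0,\\
  \p_\tau a+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi&=0
  \quad;\quad a(0)=a_0,
\end{aligned}
\end{equation}
and such that if $\tau_0<T$, then $\psi^\e\in C([\tau_0,T];H^\infty)$ and
\begin{equation}\label{eq:reduced}
  \left\|\psi^\e(\tau)-a_0e^{i\phi(\tau)/h}\right\|
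  \le C\left(\e^{k-1}+h\tau+\tau^n\right),\qquad\tau_0\le\tau\le T .
\end{equation}
\end{prop}

This gives point 2 of the theorem. Indeed, \eqref{eq:conf} then defines
a bounded solution of \eqref{eq:nls} on $[0,1-\e^\g/T]$, continuous in
$L^2$. By \S\ref{sec:nls}, the maximal $H^\infty$ solution coincides
with it and exists on this whole interval. Moreover, \eqref{eq:rate} is
\eqref{eq:reduced} in the original variables. We prove the proposition
in \S\S\ref{sec:energy}--\ref{sec:cauchy}, and point 1 in
\S\ref{sec:small}.

\subsection{An energy inequality}
\label{sec:energy}
Let $\psi^\e$ be the maximal solution of \eqref{eq:psi}. Let $\phi^\e$
be the solution of \eqref{eq:eik} for the potential
$V=\tau^{-2}f(\tau^n|\psi^\e|^2)$, and put
$a^\e=\psi^\e e^{-i\phi^\e/h}$. By Section~\ref{sec:local}, $a^\e$ and
$\phi^\e$ belong to $C^1([\tau_0,\tau_*[;H^\infty)$, and
\begin{equation}\label{eq:blowup}
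  \tau_*<\infty\quad\Longrightarrow\quad
  |a^\e|+|\Delta\phi^\e|\text{ is unbounded on }
  [\tau_0,\tau_*[\times\R^n .
\end{equation}
By \eqref{eq:eik} and \eqref{eq:psi}, they satisfy Grenier's system:
\begin{equation}\label{eq:grenier}
\begin{aligned}
  \p_\tau\phi^\e+\tfrac12|\nabla\phi^\e|^2
  +\tau^{-2}f(\tau^n|a^\e|^2)&=0,\\
  \p_\tau a^\e+\nabla\phi^\e\cdot\nabla a^\e+\tfrac12a^\e\Delta\phi^\e
  &=\tfrac{ih}{2}\Delta a^\e .
\end{aligned}
\end{equation}
We take as unknown
\begin{equation*}
  U=(a^\e,w^\e),\qquad w^\e=\tau^{-\nu}\nabla\phi^\e,\qquad
  \nu=\frac n2-1\ge0,
\end{equation*}
so that $U(\tau_0)=(a_0,0)$. Write $f(r)=rg(r)$, with $g$ smooth. The
first equation in \eqref{eq:grenier} reads
\begin{equation}\label{eq:phase}
  \p_\tau\phi^\e=-\tau^{n-2}\left(\tfrac12|w^\e|^2
  +|a^\e|^2g(\tau^n|a^\e|^2)\right).
\end{equation}
Its gradient and the second equation say that $LU=0$, where the linear
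operator $L$ acts on functions $Z=(b,z)$ with values in $\C\times\R^n$
by
\begin{equation*}
  LZ=\begin{pmatrix}\p_\tau b-\frac{ih}{2}\Delta b\\[3pt]
  \p_\tau z+\frac{\nu}{\tau}z\end{pmatrix}
  +\tau^\nu\begin{pmatrix}w^\e\cdot\nabla b+\frac12a^\e\DIV z\\[3pt]
  w^\e\cdot\nabla z+2f'(\tau^n|a^\e|^2)\RE(\overline{a^\e}\,\nabla b)
  \end{pmatrix}.
\end{equation*}
We denote the last term by $\tau^\nu\sum_jA_j(\tau,U)\p_jZ$. The
matrices $A_j$ are smooth on $[0,1]\times\R^{n+2}$, do not depend on
$\e$, and vanish at $U=0$.

\begin{lem}\label{lem:energy}
There is $C_0\ge1$, depending only on $n$ and $f$, with the following
property. Let $M\ge1$ and $\tau_0<\tau_1<\tau_*$, with $M\tau_1\le1$.
Suppose that $\|U\|_{W^{2,\infty}}\le M$ on $[\tau_0,\tau_1]$. Then
every $Z\in C^1([\tau_0,\tau_1];H^\infty)$ satisfies
\begin{equation*}
  \|Z(\tau)\|\le C_0\left(\|Z(\tau_0)\|
  +\int_{\tau_0}^\tau\|LZ(\sigma)\|\,d\sigma\right),
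  \qquad\tau_0\le\tau\le\tau_1 .
\end{equation*}
\end{lem}

\begin{proof}
We omit the superscript $\e$, and constants depend only on $n$ and $f$.
Let $q=\tau^n|a|^2$. The equation $LU=0$ gives $|\p_\tau a|\le CM^2$.
Since $n\ge2$ and $\tau\le1/M$,
\begin{equation*}
  q\le1,\qquad|\nabla q|\le C,\qquad
  |\p_\tau q|\le C\left(\tau M^2+\tau^2M^3\right)\le CM .
\end{equation*}
Hence the weight $\mu=1/(4f'(q))$ satisfies $1/C\le\mu\le C$,
$|\nabla\mu|\le C$ and $|\p_\tau\mu|\le CM$.

Write $LZ=(F,G)$, and differentiate $E=\int(|b|^2+\mu|z|^2)\,dy$. The
skew-symmetric term $i\Delta b$ does not contribute. By the choice of
$\mu$, the terms coupling $b$ and $z$ are $-\tau^\nu$ times
\begin{equation*}
  \RE(\bar ab)\DIV z+z\cdot\RE(\bar a\nabla b)
  =\DIV\left(z\RE(\bar ab)\right)-z\cdot\RE(b\nabla\bar a).
\end{equation*}
Integrating the transport terms by parts, we obtain
\begin{align*}
  \frac{dE}{d\tau}={}&2\int\left(\RE(\bar bF)+\mu z\cdot G\right)
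  +\int\left(\p_\tau\mu-\frac{2\nu}{\tau}\mu\right)|z|^2\\
  &+\tau^\nu\int\left(|b|^2\DIV w+|z|^2\DIV(\mu w)
  +z\cdot\RE(b\nabla\bar a)\right).
\end{align*}
The term in $1/\tau$ is nonpositive, so
$dE/d\tau\le C\sqrt E\,\|LZ\|+CME$. We conclude by Gronwall's lemma,
since $M\tau\le1$.
\end{proof}

\subsection{Uniform bounds}
\label{sec:bounds}
Under the assumptions of the lemma, take $Z=\p^\alpha U$ with
$|\alpha|\le s$. Since $LU=0$,
\begin{equation*}
  L\p^\alpha U=\tau^\nu\sum_j\Big(A_j(\tau,U)\p^\alpha\p_jU
  -\p^\alpha\big(A_j(\tau,U)\p_jU\big)\Big).
\end{equation*}
By \eqref{eq:comm} and \eqref{eq:comp},
$\|L\p^\alpha U\|\le C(s,M)\|U\|_s$. Summing over $\alpha$ and using
Gronwall's lemma, we find a constant $K(s,M)$, independent of $\e$, such
that
\begin{equation}\label{eq:Hs}
  \|U(\tau)\|_s\le C_0\|a_0\|_s\,e^{K(s,M)\tau},
  \qquad\tau_0\le\tau\le\tau_1 .
\end{equation}
Fix an integer $s_0>n/2+2$, so that
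$\|\cdot\|_{W^{2,\infty}}\le c\|\cdot\|_{s_0}$. Choose
$M=1+4cC_0\|a_0\|_{s_0}$, and then $T\in\,]0,1/M]$ such that
$e^{K(s_0,M)T}\le2$. From now on, $\tau_0<T$.

Initially $\|U\|_{W^{2,\infty}}\le M/2$. By \eqref{eq:Hs}, if this norm
is at most $M$ on $[\tau_0,\tau_1]$ with $\tau_1\le T$, then it is at
most $M/2$ there. By continuity, the bound holds on
$[\tau_0,T]\cap[\tau_0,\tau_*[$, and \eqref{eq:blowup} implies
$\tau_*>T$. Thus \eqref{eq:Hs} holds on $[\tau_0,T]$ for every $s$.
Integrating \eqref{eq:phase}, and then the second equation in
\eqref{eq:grenier}, we get
\begin{equation}\label{eq:bounds}
  \|\phi^\e(\tau)\|_s\le C_s\tau^{n-1},\qquad
  \|a^\e(\tau)-a_0\|_s\le C_s\left(\tau^n+h\tau\right),
  \qquad\tau_0\le\tau\le T,
\end{equation}
with $C_s$ independent of $\e$.

\subsection{Convergence}
\label{sec:cauchy}
Let $\tilde\e<\e$, and mark with a tilde the objects attached to
$\tilde\e$. We compare $U$ and $\tilde U$ on $[\tau_0,T]$. At time
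$\tau_0$, the second solution already has a velocity. We remove it by
setting
\begin{equation*}
  Z=U-\tilde U+P,\qquad
  P(\tau)=\left(0,\tau^{-\nu}\nabla\tilde\phi(\tau_0)\right).
\end{equation*}
By \eqref{eq:bounds} for $\tilde\e$, and by \eqref{eq:k},
\begin{equation}\label{eq:P}
  \|\tau^\nu P\|_1\le C\tau_0^{n-1}\le Ch,\qquad
  \|Z(\tau_0)\|=\|a_0-\tilde a(\tau_0)\|\le Ch\tau_0 .
\end{equation}
We have $LU=0$, $\tilde L\tilde U=0$ and $(\p_\tau+\nu/\tau)P=0$.
Therefore
\begin{equation*}
  LZ=\tau^\nu\sum_j\Big(\big(A_j(\tau,\tilde U)-A_j(\tau,U)\big)
  \p_j\tilde U+A_j(\tau,U)\p_jP\Big)
  +\Big(\tfrac i2(h-\tilde h)\Delta\tilde a,\,0\Big).
\end{equation*}
The functions $U$ and $\tilde U$ are uniformly bounded in every $H^s$,
and $U-\tilde U=Z-P$. So \eqref{eq:P} gives $\|LZ\|\le C(\|Z\|+h)$.
Lemma~\ref{lem:energy} and Gronwall's lemma yield
\begin{equation*}
  \|Z(\tau)\|\le Ch\tau .
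\end{equation*}
Next, by \eqref{eq:phase} and \eqref{eq:P}, and since $n-2=2\nu$,
\begin{equation}\label{eq:dphase}
  \|\p_\tau(\phi^\e-\tilde\phi)\|\le C\tau^{n-2}\|Z-P\|
  \le C\left(h\tau^{n-1}+\tau_0^{n-1}\right).
\end{equation}
At time $\tau_0$, the two phases differ by
$\|\tilde\phi(\tau_0)\|\le C\tau_0^{n-1}=C\e^{k-1}h$. We have proved
that on $[\tau_0,T]$, uniformly in $\tilde\e<\e$,
\begin{equation}\label{eq:cauchy}
  \|a^\e(\tau)-\tilde a(\tau)\|\le Ch\tau,\qquad
  \|\phi^\e(\tau)-\tilde\phi(\tau)\|
  \le Ch\left(\tau^n+\e^{k-1}\right).
\end{equation}

Combine \eqref{eq:cauchy} and \eqref{eq:bounds} with the interpolation
inequality $\|F\|_s^2\le C_s\|F\|\,\|F\|_{2s}$. As $\e\to0$, the family
$(a^\e,\phi^\e)$ is Cauchy in $C([\delta,T];H^s)$, for all $\delta>0$
and all $s$. Call $(a,\phi)$ its limit. Passing to the limit in
\eqref{eq:grenier} and \eqref{eq:bounds}, we see that it solves the
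equations in \eqref{eq:limit} on $]0,T]$, with
\begin{equation}\label{eq:limbounds}
  \|\phi(\tau)\|_s\le C_s\tau^{n-1},\qquad
  \|a(\tau)-a_0\|_s\le C_s\tau^n .
\end{equation}
Hence it extends continuously to $\tau=0$, with the required data.
Finally,
\begin{equation*}
  \left\|\psi^\e-a_0e^{i\phi/h}\right\|
  \le\|a^\e-a_0\|+\frac1h\|a_0\|_{L^\infty}\|\phi^\e-\phi\| .
\end{equation*}
We bound the first term by \eqref{eq:bounds}, and the second one by
letting $\tilde\e\to0$ in \eqref{eq:cauchy}. This gives
\eqref{eq:reduced}, and Proposition~\ref{prop:reduced} is proved.

\subsection{Small time expansion}
\label{sec:small}
Put $\theta=\tau^{1-n}\phi$, and
$I_pF(\tau)=\int_0^1\sigma^pF(\sigma\tau)\,d\sigma$ for $p\ge0$. The
integral form of \eqref{eq:limit} is
\begin{align}
  a&=a_0-\tau^nI_{n-1}\left(\nabla\theta\cdot\nabla a
  +\tfrac12a\Delta\theta\right),\label{eq:inta}\\
  \theta&=-I_{n-2}\left(\tfrac12\tau^n|\nabla\theta|^2
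  +|a|^2g(\tau^n|a|^2)\right).\label{eq:inttheta}
\end{align}
For $J\in\N$, let $\cE_J$ be the space of functions
$F\in C(]0,T];H^\infty)$ such that
\begin{equation*}
  F(\tau)=\sum_{0\le j<J}\tau^{jn}F_j+\cO\left(\tau^{Jn}\right)
  \quad\text{in every }H^s,\qquad\text{for some }F_j\in H^\infty .
\end{equation*}
This space is stable under products, conjugation, space derivatives and
the operators $I_p$. Moreover, $\tau^n\cE_J\subset\cE_{J+1}\subset\cE_J$.
By Taylor's formula, $g(r)$ is a polynomial plus $r^J$ times a smooth
function. In view of \eqref{eq:comp}, $a\in\cE_J$ therefore implies
$|a|^2g(\tau^n|a|^2)\in\cE_J$.

By \eqref{eq:limbounds}, $a$ and $\theta$ belong to $\cE_0$. If they
belong to $\cE_J$, then $a\in\cE_{J+1}$ by \eqref{eq:inta}, and then
$\theta\in\cE_{J+1}$ by \eqref{eq:inttheta}. So $\theta\in\cE_J$ for all
$J$. Its coefficients $\theta_j$ are uniquely determined, hence
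independent of $J$. With $\phi_j=\theta_{j-1}$, we have for all $J$ and
$s$
\begin{equation*}
  \Big\|\phi(\tau)-\sum_{j=1}^J\tau^{jn-1}\phi_j\Big\|_s
  =\cO\left(\tau^{(J+1)n-1}\right).
\end{equation*}
This is point 1, and the proof of Theorem~\ref{theo:main} is complete.
\qed

\begin{rema}
The induction also computes the phase shifts. Its first step gives
$\phi_1=-f'(0)|a_0|^2/(n-1)$.
\end{rema}

\section{The moving initial time}
\label{sec:initial}

The corrector $P$ of \S\ref{sec:cauchy} is what allows the whole range
$k>1$. Without it, Lemma~\ref{lem:energy} would start from a difference
of order $\tau_0^{-\nu}\tau_0^{n-1}=\e^{k/2}$. This is $\cO(h)$ only for
$k\ge2n/(n+2)$, which is a restriction as soon as $n\ge3$. The same
point arises in the proof of \cite[Proposition~4.4]{Ca07}. There the
energy carries the weight $\tau^{2-n}$ on the velocity, whereas the
initial difference is measured without weight. Subtracting the initial
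velocity, as above, justifies that step.

For $k=1$, the relation \eqref{eq:k} still holds, and so do all the
estimates of Section~\ref{sec:proof}, but $\phi(\tau_0)/h$ no longer
tends to zero. Integrating \eqref{eq:dphase} and letting $\tilde\e\to0$
gives $\|\phi^\e(\tau)-\phi(\tau)+\phi(\tau_0)\|\le Ch\tau$. Thus the
double limit in Theorem~\ref{theo:main} is still zero when $k=1$,
provided that $\phi(\tau,y)$ is replaced with
$\phi(\tau,y)-\phi(\e^\g,y)$ in the definition of $v^\e$. A similar
correction was found for the Hartree equation in \cite{Masaki}.

\end{document}
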